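\documentclass[oneside,leqno]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\qc}{\mathtt{qc}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\step}[1]{\smallskip{\scshape #1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}
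\title{Wild Orbifolds and the Reconstruction Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what the abelian category of quasi-coherent sheaves remembers about an orbifold in characteristic $p$.
For a stacky curve it always remembers the coarse curve and the orders of all the higher ramification groups.
If each stabiliser has at most one wild jump it remembers nothing else; for odd $p$, it remembers more as soon as there are two.
As a consequence, Gabriel's theorem, the Bondal--Orlov theorem and the countability of Fourier--Mukai partners all fail for smooth proper orbifolds, in every positive dimension and every positive characteristic.
We also classify germs of Artin--Schreier orbifolds of any dimension up to equivalence of their categories.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
A noetherian scheme $X$ can be read off from the abelian category $\qc(X)$ of its quasi-coherent sheaves. This is Gabriel's reconstruction theorem \cite{Ga}.
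Calabrese and Groechenig \cite{CG} extended it to quasi-compact and separated algebraic spaces.
They also pointed out that it cannot hold for stacks: over the complex numbers, the classifying stack of $\Z/2$ has the same sheaves as a pair of points.
That stack has a stabiliser at its generic point, and one might hope that this is the only source of trouble.
The natural place to look for a reconstruction theorem is thus among \emph{orbifolds}, by which we mean smooth, separated and connected Deligne--Mumford stacks with trivial generic stabiliser.

In the tame case there is good evidence for this hope.
Tame stacky curves correspond to hereditary orders \cite{CI} and are determined by their categories of sheaves.
Under suitable hypotheses on the canonical bundle even the derived category suffices: see Kawamata \cite{Kaw} in characteristic zero, and Ito and Olander \cite{IO} for tame stacks.
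We are concerned here with \emph{wild} orbifolds, where the characteristic $p$ divides the order of a stabiliser.

A short computation shows that something new happens.
Let $\Z/p=\langle\sigma\rangle$ act on the Artin--Schreier cover $y^p-s^{p-1}y=f$ by $\sigma y=y+s$.
Sheaves on the quotient stack are modules over the skew group ring.
This ring is generated over the base by $x=y\sigma^{-1}$ and $\ell=\sigma-1$, with relations
\begin{align*}
x^p=f,\qquad \ell^p=0,\qquad [\ell,x]=s.
\end{align*}
Multiplying $x$ and dividing $\ell$ by a constant rescales $f$.
This changes the stack but not the category.

Our main result describes the extent of this phenomenon in dimension one.
The stabiliser $G$ of a point of a stacky curve is filtered by its ramification groups $G=G_0\supset G_1\supset\cdots$, in the lower numbering.
We call their orders the \emph{ramification numbers} of the point.
A \emph{wild jump} is an integer $a\geq1$ with $G_a\neq G_{a+1}$.

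\begin{thm*}[\ref{numbers}, \ref{onejump}, \ref{twojumps}]
Let $X$ and $Y$ be stacky curves over an algebraically closed field of characteristic $p$, with coarse curves $C$ and $D$.
\begin{enumerate}
\item An equivalence $\qc(X)\simeq\qc(Y)$ induces an isomorphism $C\simeq D$ which preserves ramification numbers.
\item If each stabiliser of $X$ has at most one wild jump, then every isomorphism $C\simeq D$ which preserves ramification numbers is induced by an equivalence.
\item If $p$ is odd and some stabiliser of $X$ has at least two wild jumps, then there are infinitely many stacky curves with coarse curve $C$ and the same ramification numbers as $X$, whose categories are pairwise inequivalent over $C$.
\end{enumerate}
\end{thm*}

The hypothesis of (2) holds whenever $p^2$ divides the order of no stabiliser.
It also holds for every quotient of an ordinary curve by a finite group of automorphisms, where $G_2$ is trivial \cite{Na}.
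A wild point has continuous local moduli, and (2) says that in these cases the category forgets all of them.

The idea is that the skew group ring contains many commutative subrings which can play the role of the ring of functions on a chart.
With one jump we can move from one such subring to another until the chart becomes \emph{purely inseparable} over its wild quotient, and an inseparable cover of a curve has no moduli.
With two jumps, forgetting the moduli would force the skew group ring to be graded up to high order.
That would give an approximate $p$-th root of the local parameter which is more nearly Galois invariant than the different allows.

A smooth proper variety has only countably many Fourier--Mukai partners, by Anel and To\"en \cite{AT} over the complex numbers and by the Stacks project in general (see \cite{Ku}).
For orbifolds we find continuous families, already at the abelian level.

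\begin{cor*}[\ref{families}]
In every positive dimension there is a family $X_\lambda$, $\lambda\in k^\times$, of proper orbifolds with ample canonical class, such that all the categories $\qc(X_\lambda)$ are equivalent and each isomorphism class occurs only finitely many times.
\end{cor*}

In higher dimensions the category remembers more than numbers, even for $G=\Z/p$.
Write $X_f$ for the quotient stack of the Artin--Schreier cover above.

\begin{thm*}[\ref{germs}]
Let $p$ be odd and let $R$ be a power series ring over $k$, with maximal ideal $\m$.
Let $0\neq s\in\m$ and $f,f'\in\m\setminus\m^2$.
Then $\qc(X_f)\simeq\qc(X_{f'})$ as $R$-linear categories if and only if
$f'\equiv\sum_{i<p}a_i^pf^i$ modulo $s^{p-1}$, for some $a_i\in R$.
\end{thm*}

The closest earlier work we know of is by K\"unzer and Weber \cite[\S1]{KW}.
For a totally ramified extension of discrete valuation rings with group $\Z/p$, $p$ odd, they describe the skew group ring by conditions on iterated commutators, and then replace the uniformiser by a companion matrix.
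Their description depends only on the jump, so it contains the local statement behind (2) when $G=\Z/p$.
We borrow both devices.
To reach larger groups we iterate them along the tower of inseparable extensions of the base.
The computation which opens this introduction is the classical relation between Artin--Schreier cyclic algebras and the Weyl algebra.

\subsubsection*{Structure of the Paper}
The first section reduces the problem to one about local orders and recovers the ramification numbers.
The second treats one jump and the third several jumps.
The fourth is about germs in higher dimensions.
The last records what remains open.

\subsubsection*{Conventions}
We fix an algebraically closed field $k$ of characteristic $p>0$.
Orbifolds are of finite type over $k$, and a \emph{stacky curve} is an orbifold of dimension one.
All equivalences and algebra isomorphisms are $k$-linear.
For ramification theory we refer to \cite[Chapters III and IV]{Se}.

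We shall use \emph{Jacobson's formula} \cite[V.7]{Ja}: in an associative $\F_p$-algebra, $(a+b)^p-a^p-b^p$ is a linear combination of iterated commutators
$[z_1,[z_2,\dots[z_{p-1},b]\dots]]$ with each $z_i\in\{a,b\}$.

\section{Orders}
\subsection{Stacky Curves}
Let $X$ be a stacky curve and $\varphi\colon X\to C$ its coarse curve.
Fix a closed point of $C$, with complete local ring $A=k[[t]]$ and fraction field $K$.
Then $X\times_C\Spec A=[\Spec B/G]$.
Here $G$ is the stabiliser, and $B=k[[\pi]]$ is the integral closure of $A$ in a Galois extension $L/K$ with group $G$.
We write $v$ for the valuation of $L$ and put
\begin{align*}
n=|G|,\qquad G_a=\{g\in G: v(g\pi-\pi)\geq a+1\}.
\end{align*}
We have $G=P\rtimes H$, where $P=G_1$ has order a power $q$ of $p$, and $H$ is cyclic of order $e$ prime to $p$.
We always choose $\pi$ to be an eigenvector of $H$.

Sheaves on $[\Spec B/G]$ are modules over the skew group ring
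\begin{align*}
\Lambda=B\rtimes G\subset\End_K(L),
\end{align*}
which we call the \emph{local order}.
It spans $\End_K(L)$, its centre is $A$, and it is normalised by $\pi$.
Its quotient by the radical is $k[H]$, a product of fields.
Thus $\Lambda$ is basic, and local orders which are Morita equivalent over $A$ are isomorphic over $A$.

\begin{rmk}\label{prescribe}
The extension $L/K$ can be prescribed freely at a point $z\in C$.
By the Katz--Gabber theorem \cite{Ka}, any Galois extension of $k((t))$ with group $G$ is the completion at $0$ of a $G$-cover $W\to\mathbb{A}^1$ which is \'etale away from $0$.
Pull $[W/G]$ back to a small neighbourhood of $z$ along a local parameter, and glue the result to $X\setminus\{z\}$.
\end{rmk}

The next proposition is a form of Morita theory for non-commutative curves; compare \cite{BD}.

\begin{prop}\label{localglobal}
Let $X$ and $Y$ be stacky curves with coarse curves $C$ and $D$.
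An equivalence $\qc(X)\simeq\qc(Y)$ induces an isomorphism $C\simeq D$.
A given isomorphism $C\simeq D$ arises in this way if and only if, at every closed point, the local orders of $X$ and $Y$ are isomorphic over $A$.
\end{prop}
\begin{proof}
Choose a finite surjection $Z\to X$ from a smooth curve \cite[Th\'eor\`eme 16.6]{LMB}, and let $E$ be the pushforward of $\cO_Z$.
It is a vector bundle, say of rank $N$.
After base change to $A$, the curve $Z$ becomes a disjoint union of spectra of complete discrete valuation rings.
Each of them lifts to $\Spec B$ and is finite and free over it.
So $E$ becomes a free $\Lambda$-module of rank $N/n$.

Put $\A=\varphi_*\underline{\End}(E)$.
The functor $\varphi_*\underline{\Hom}(E,-)$ is an equivalence from $\qc(X)$ to quasi-coherent right $\A$-modules.
Indeed, it has a left adjoint, and the unit and counit are isomorphisms after flat base change to each complete local ring of $C$.
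The generic fibre of $\A$ is a matrix algebra over $k(C)$, and its completions are the algebras $M_{N/n}(\Lambda^{\mathrm{op}})$.

We now follow Gabriel.
The noetherian objects are the coherent sheaves.
The objects of finite length split into blocks, one for each closed point.
The quotient of the coherent sheaves by all the blocks has centre $k(C)$.
The quotient by all the blocks except the one at $z$ is the category of finitely generated modules over the stalk $\A_z$, and has centre $\cO_{C,z}\subset k(C)$.
An equivalence therefore gives an isomorphism $C\simeq D$ and Morita equivalences between the stalks.
Completing these, we obtain isomorphisms of local orders.

Conversely, assume that $C=D$ and that the local orders are isomorphic.
Let $E'$ and $\A'$ be the corresponding objects for $Y$.
Passing to direct sums, we may assume that $E$ and $E'$ have the same rank, and then identify the generic fibres of $\A$ and $\A'$.
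The two orders agree away from finitely many points.
At each of those, Skolem--Noether gives $\widehat{\A}'_z=\gamma_z\widehat{\A}_z\gamma_z^{-1}$ for some invertible matrix $\gamma_z$.
The lattice with completion $\gamma_z\widehat\A_z$ at these points, and equal to $\A$ elsewhere, is an invertible $\A'$-$\A$-bimodule.
It defines the required equivalence.
\end{proof}

We say that an equivalence is \emph{over} $C$ if it induces the identity of $C$.

\subsection{Ramification Numbers}
Let $F^j\subset\End_K(L)$ consist of the operators sending $\pi^iB$ into $\pi^{i+j}B$ for all $i$.
Put $F^j\Lambda=F^j\cap\Lambda$.
This filtration is intrinsic.

\begin{lem}\label{intrinsic}
Any isomorphism of local orders $\Lambda\to\Lambda'$ is conjugation by a semilinear bijection $L\to L'$ which, for some fixed $l$, sends each $\pi^iB$ onto $\pi'^{\,i+l}B'$.
In particular it preserves the filtrations.
\end{lem}
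\begin{proof}
The only simple module of $\Lambda\otimes_AK$ is $L$.
The $\Lambda$-lattices in $L$ are exactly the $\pi^iB$.
\end{proof}

For $0\leq i<n$ define
\begin{align}\label{d}
d(i)=\sum_{a\geq1}\left\lfloor\frac{i}{[G:G_a]}\right\rfloor .
\end{align}
The following computation is an instance of Bhargava's method of $P$-orderings \cite{Bh}.

\begin{lem}\label{hilbert}
The dimension of $\gr^j\Lambda$ is the number of $i$ with $d(i)\leq j$.
Moreover, $F^j\Lambda\subset\pi^{j-d(n-1)}\Lambda$ for $j\geq d(n-1)$.
\end{lem}
\begin{proof}
Put $u_g=g\pi/\pi$.
The operator $\sum a_gg$ sends $\pi^i$ to $\pi^i\sum a_gu_g^i$.
It therefore lies in $F^j$ if and only if the Vandermonde matrix $(u_g^i)$, with $0\le i<n$, kills the vector $(a_g)$ modulo $\pi^j$.
Both assertions follow once we know that this matrix has elementary divisors $\pi^{d(i)}$.

The valuation of $u_g-u_h$ is the number of $a\geq1$ with $h^{-1}g\in G_a$.
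Number the elements $g_0,\dots,g_{n-1}$ of $G$ so that, for every $a$, we have $g_l^{-1}g_j\in G_a$ if and only if $l\equiv j$ modulo $[G:G_a]$.
By row operations we may replace the monomial $U^i$ by $h_i(U)=\prod_{l<i}(U-u_{g_l})$.
For $j<i$ we have $h_i(u_{g_j})=0$.
For $j\geq i$,
\begin{align*}
v(h_i(u_{g_j}))=\sum_{a\geq1}\#\{l<i: l\equiv j \bmod [G:G_a]\}\geq d(i),
\end{align*}
with equality for $j=i$.
So the new matrix is the product of $\operatorname{diag}(\pi^{d(i)})$ and an invertible triangular matrix.
\end{proof}

\begin{thm}\label{numbers}
An equivalence $\qc(X)\simeq\qc(Y)$ between the categories of two stacky curves induces an isomorphism of coarse curves which preserves ramification numbers.
\end{thm}
\begin{proof}
By Proposition \ref{localglobal} the local orders are isomorphic.
The rank of $\Lambda$ determines $n$, and Lemmas \ref{intrinsic} and \ref{hilbert} then determine the non-decreasing function $d$.
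For $0<i<n$, the difference $d(i)-d(i-1)$ counts the $a\geq1$ such that $[G:G_a]$ divides $i$.
By M\"obius inversion, this determines how often each index smaller than $n$ occurs.
\end{proof}

\section{One Jump}
\subsection{Differential Operators}
Let $R$ be a domain and let $S=R[x]$ be a commutative $R$-algebra which is free on $1,x,\dots,x^{r-1}$.
We view $S$ inside $\End_R(S)$.
For $0\leq j<r$ define $\delta_j\in\End_R(S)$ by
\begin{align*}
\delta_j(x^i)=\binom ijx^{i-j},\qquad 0\leq i<r.
\end{align*}
These operators form a basis of $\End_R(S)$ as a left $S$-module.
If we write $\ad(T)=Tx-xT$, then the coefficient of $\delta_j$ in $T$ is $\ad^j(T)(1)$.
For a non-zero-divisor $s\in S$, we put
\begin{align}\label{D}
\D(x/R,s)=\bigoplus_{j<r}S\,s^j\delta_j=\left\{T:\ad^j(T)(1)\in s^jS\text{ for }j<r\right\}.
\end{align}

Skew group rings give examples.
Suppose a group $P$ of order $r$ acts on $S$ over $R$, and that $gx-hx$ is a unit multiple of $s$ whenever $g\neq h$.
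Taylor's formula reads $g=\sum_j(gx-x)^j\delta_j$, and the Vandermonde matrix of the elements $(gx-x)/s$ is invertible.
Hence
\begin{align}\label{taylor}
S\rtimes P=\D(x/R,s).
\end{align}

The next lemma allows us to exchange $x$ for operators which need not commute with it.

\begin{lem}\label{change}
Assume that $\Gamma=\D(x/R,s)$ is a subalgebra of $\End_R(S)$, and that $s\Gamma$ is a two-sided ideal with commutative quotient.
Let $x'\in\Gamma$ be such that $1,x'(1),\dots,x'^{\,r-1}(1)$ is a basis of $S$.
Identify $S'=R[x']$ with $S$ by evaluating at $1$.
If $s'\in S'$ satisfies $s'\Gamma=s\Gamma$, then $\Gamma=\D(x'/R,s')$.
\end{lem}
\begin{proof}
The commutator with $x'$ is left $S'$-linear and sends $\Gamma$ into $s'\Gamma$.
Its $j$-th power therefore sends $\Gamma$ into $s'^j\Gamma$, and so $\Gamma\subset\D(x'/R,s')$.
Both sides are free $R$-modules.
Their inclusions in $\End_R(S)$ have determinants $\det(s)^{\binom r2}$ and $\det(s')^{\binom r2}$.
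These agree up to a unit, because $sS=s'S$.
\end{proof}

Our supply of such operators comes from companion matrices.
For a monic polynomial $f'$ of degree $r$ over $R$, put
\begin{align}\label{companion}
x'=x-f'(x)\,\delta_{r-1}.
\end{align}
Then $x'^{\,i}(1)=x^i$ for $i<r$, and $f'(x')=0$.
If $f'(x)\in s^{r-1}S$, then $x'$ lies in $\D(x/R,s)$.

\subsection{Inseparable Coordinates}
We return to the local order $\Lambda=B\rtimes G$.

\begin{prop}\label{model}
Suppose that $G$ has exactly one wild jump $m$, and put $u=t^{1/n}$.
Then $\Lambda$ is isomorphic over $A$ to the subalgebra of $\End_A(k[[u]])$ generated by $k[[u]]$, the substitutions $u\mapsto\zeta u$ with $\zeta^e=1$, and the operators
\begin{align*}
u^{(m+1)j}\,\partial^{(j)},\qquad 0\leq j<q,
\end{align*}
where $\partial^{(j)}$ is the $j$-th Hasse derivative.
In particular, $\Lambda$ depends only on $e$, $q$ and $m$.
\end{prop}
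\begin{proof}
Let $R=B^P=k[[\tau]]$, with $\tau^e=t$, and let $\Gamma=B\rtimes P$.
Then $\Lambda=\Gamma\rtimes H$, and \eqref{taylor} gives $\Gamma=\D(\pi/R,\pi^{m+1})$.
The ring $\Gamma$ is local.
The group $P=G_m/G_{m+1}$ is abelian and acts trivially on $B/\pi^{m+1}$, so $\Gamma/\pi^{m+1}\Gamma$ is commutative.

Call $x\in\pi\Gamma^\times$ a \emph{coordinate} if it is an eigenvector for conjugation by $H$.
A coordinate raises valuations on $B$ by exactly one.
It follows that $S=R[x]$ is a discrete valuation ring with uniformiser $x$, totally ramified of degree $q$ over $R$, and that evaluation at $1$ identifies $S$ with $B$.
This identification commutes with $H$.
Put $s=x^{m+1}$.
As $\pi$ normalises $\Gamma$ we have $s\Gamma=\pi^{m+1}\Gamma$, and Lemma \ref{change} gives
\begin{align}\label{anycoordinate}
\Gamma=\D(x/R,s).
\end{align}
It is therefore enough to find a coordinate such that $S$ contains $\tau^{1/q}$.
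In that case $\tau^{1/q}$ is itself a coordinate, and \eqref{anycoordinate} for this coordinate is the statement we want.

We argue by induction.
Suppose that $S$ contains $R'=k[[\tau']]$, where $\tau'=\tau^{1/p^i}$, and that $r=q/p^i$ is larger than one.
Let $f$ be the minimal polynomial of $x$ over $R'$.
We shall produce a coordinate whose ring contains $\tau'^{\,1/p}$.

\step{The roots of $f$ are close to $x$.}
Let $f_0$ be the minimal polynomial of $x$ over $R$.
The left $S$-module $\End_R(S)$ is dual to $S[X]/(f_0)$, and $\ad$ is the transpose of multiplication by $X-x$.
So $\ad$ has characteristic polynomial $f_0(x+Z)$.
The operator $s^{-1}\ad$ preserves the lattice $\Gamma$, hence its eigenvalues are integral over $S$.
Since $f$ divides $f_0$, we obtain
\begin{align}\label{close}
f(x+Z)=\sum_{j=0}^rc_jZ^{r-j},\qquad c_j\in s^jS.
\end{align}

\step{We have $\D(x/R',s)\subset\Gamma$.}
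Let $T\in\D(x/R',s)$.
As $T$ is $R'$-linear, $f(x+\ad)T=Tf(x)=0$.
By \eqref{close} and induction on $j$, the condition $\ad^j(T)(1)\in s^jS$ then holds for all $j$, and not only for $j<r$.
Now apply \eqref{anycoordinate}.

\step{The separable terms of $f$ can be removed.}
Write $f=\sum a_lX^l$, and let $f'$ be the sum of the terms whose exponent is divisible by $p$.
By \eqref{close}, the derivative of $f$ at $x$ satisfies
\begin{align*}
\sum_{p\nmid l}l\,a_lx^{l-1}=c_{r-1}\in s^{r-1}S.
\end{align*}
The non-zero summands have distinct valuations modulo $r$, so each of them lies in $s^{r-1}S$.
Therefore $f'(x)=-\sum_{p\nmid l}a_lx^l$ lies in $xs^{r-1}S$.

Let $x'$ be the operator \eqref{companion}, formed over $R'$.
Then $x'=x(1-T)$, where $T=x^{-1}f'(x)\delta_{r-1}$ lies in $\Gamma$ by the previous step.
As $T(1)=0$, it is not a unit.
The ring $\Gamma$ is local, so $x'\in\pi\Gamma^\times$.
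The group $H$ preserves $R'$ and rescales $x$.
It follows that $f$, and with it $f'$, is homogeneous for $H$, so that $x'$ is an eigenvector of the same weight as $x$.
Thus $x'$ is a coordinate.

Finally, $x'$ commutes with $R'$ and is a root of the Eisenstein polynomial $f'\in R'[X^p]$.
The discrete valuation rings $R[x']\subset R'[x']$ both have rank $q$ over $R$, so they coincide with $k[[x']]$.
Differentiating $f'(x')=0$ gives $d\tau'/dx'=0$.
Hence $\tau'$ is a $p$-th power in $R[x']$, which completes the induction.
\end{proof}

If there is no wild jump then $L=K(t^{1/n})$.
Combining Propositions \ref{localglobal} and \ref{model}, we obtain the converse of Theorem \ref{numbers}.

\begin{thm}\label{onejump}
Let $X$ and $Y$ be stacky curves, and suppose that each stabiliser of $X$ has at most one wild jump.
Then every isomorphism of coarse curves which preserves ramification numbers is induced by an equivalence $\qc(X)\simeq\qc(Y)$.
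\end{thm}

\begin{cor}\label{families}
In every positive dimension there is a family $X_\lambda$, $\lambda\in k^\times$, of proper orbifolds with ample canonical class, such that all the categories $\qc(X_\lambda)$ are equivalent and each isomorphism class occurs only finitely many times.
\end{cor}
\begin{proof}
Let $C$ be a smooth projective curve of genus at least two.
By Remark \ref{prescribe} there is a stacky curve $C_\lambda$ over $C$ with a single stacky point, at which the extension is $y^p-y=\lambda/t$.
Let $Z$ be a product of smooth projective curves of genus at least two, and put $X_\lambda=C_\lambda\times Z$.
The canonical class is ample.
All the $C_\lambda$ have $|G|=p$ and jump $1$, so Theorem \ref{onejump} applies.
The bimodules of Proposition \ref{localglobal} pull back to $C\times Z$, and so the categories $\qc(X_\lambda)$ are all equivalent.

By Artin--Schreier theory, $X_\lambda$ and $X_{\lambda'}$ are isomorphic over $C\times Z$ only if $\lambda'\in\F_p^\times\lambda$.
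As $C\times Z$ has finitely many automorphisms, we are done.
\end{proof}

\section{Several Jumps}
We now show that the hypothesis of Theorem \ref{onejump} is sharp.
Rescaling $t$ turns $L/K$ into another extension with the same ramification numbers.
With two jumps, the local order notices.

\begin{prop}\label{rigid}
Suppose that $G$ has at least two wild jumps, the smallest being $m$ and the largest $M$.
If $p=2$, suppose also that $m>1$.
Then there are only finitely many $\mu\in k^\times$ for which $\Lambda$ has an automorphism $\alpha$ with $\alpha(t)=\mu t$.
\end{prop}

We fix such an $\alpha$ and split the proof into steps.
The aim is to show that $\mu$ is a root of unity of bounded order.

\step{The graded algebra.}
Rescale $\pi$ so that $t\equiv\pi^n$ modulo $\pi^{n+1}$, and let $\Pi\in\gr^1\Lambda$ be its symbol.
An operator in $F^j$ acts on $\gr L$ by $\pi^i\mapsto\phi(i)\pi^{i+j}$, for some function $\phi\colon\Z/n\to k$.
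We write its symbol as $\Pi^j\phi$.
Thus $\gr^j\Lambda=\Pi^jV_j$ for a subspace $V_j\subset\Fun(\Z/n)$, whose dimension is given by Lemma \ref{hilbert}.

Each $V_j$ is translation invariant, because $\pi$ normalises $\Lambda$.
It is also a module over $V_0=\Fun(\Z/e)$, the span of the symbols of $H$.
Writing $\Z/n=\Z/e\times\Z/q$, it follows that
\begin{align*}
V_j=\Fun(\Z/e)\otimes W_j
\end{align*}
for a translation invariant subspace $W_j\subset\Fun(\Z/q)$.
Such subspaces form a chain: the one of dimension $l$ is the kernel of $\Delta^l$, where $(\Delta\phi)(i)=\phi(i+1)-\phi(i)$.
In particular, the one of dimension $p^l$ is $\Fun(\Z/p^l)$.

By \eqref{d}, $d(i)$ vanishes for $i<e$, equals $m$ for $e\leq i<2e$, and is at least $2$ for $i\geq 2e$.
So $W_1$ consists of the constants if $m>1$.
If $m=1$, it is spanned by the constants and the function $\theta(i)=i\bmod p$.

\step{We may assume that $\alpha$ acts on $\gr^j\Lambda$ by $\lambda^j$, where $\lambda^n=\mu$.}
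By Lemma \ref{intrinsic}, $\alpha$ is conjugation by a semilinear map $\gamma$.
Multiplying $\gamma$ by a power of $\pi$, we may assume that it preserves each $\pi^iB$.
It then acts on $\gr^iL$ by a scalar $\epsilon_i$, and $\epsilon_{i+n}=\mu\epsilon_i$.

On $V_1$, the automorphism $\alpha$ acts as multiplication by the function $\kappa(i)=\epsilon_{i+1}/\epsilon_i$.
Only constant functions multiply $W_1$ into itself; when $m=1$ this uses that $p$ is odd, so that $\theta^2\notin W_1$.
Hence $\kappa\in\Fun(\Z/e)$.
Multiplying $\gamma$ by a unit of $k[H]$ changes the $\epsilon_i$ by an arbitrary nowhere vanishing function of $i\bmod e$.
We can thus arrange for $\kappa$ to be a constant $\lambda$.

\step{We may assume that $G$ is a $p$-group.}
Let $\tau$ be the uniformiser of $B^P$ with $\tau^e=t$ and symbol $\Pi^q$.
Put $\tau'=\lambda^{-q}\alpha(\tau)$.
Both $\tau$ and $\tau'$ normalise $\Lambda$, they have the same symbol, and both have $e$-th power $t$.

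Let $U$ be the normaliser of $\Lambda$ in the group $1+F^1$.
Conjugation by $\tau$ defines an action of $\Z/e$ on $U$, and $\tau'\tau^{-1}$ defines a cocycle.
The group $U$ is complete for its filtration, and the graded pieces are $\F_p$-vector spaces.
As $e$ is prime to $p$, the cocycle is trivial; that is, $\tau'$ is conjugate to $\tau$ under $U$.
Conjugation by $U$ acts trivially on $\gr\Lambda$, so we may assume that $\alpha(\tau)=\lambda^q\tau$.

Now $\alpha$ preserves the centraliser $B\rtimes P$ of $\tau$.
This is the local order of $L/L^P$, which has the same wild jumps.
From now on we replace $G$ by $P$ and $t$ by $\tau$.
We write $n=p^r$, where $r\geq2$.

\step{If $\lambda$ has large order, then $\Lambda$ is nearly graded.}
Put
\begin{align*}
w=d(n/p)=\frac1p\sum_{a=1}^M|G_a|,\qquad c=\frac np+w,\qquad N=pc+d(n-1).
\end{align*}
Note that $w\geq M$.
By Lemma \ref{hilbert}, $F^N\Lambda\subset\pi^{pc}\Lambda$.
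We assume that $\lambda^j\neq1$ for $0<j<N$, and derive a contradiction.

The scalars by which $\alpha$ acts on the graded pieces of $\Lambda/F^N\Lambda$ are distinct.
Its eigenspaces therefore split the filtration and give an isomorphism of algebras
\begin{align}\label{split}
\Lambda/F^N\Lambda\simeq\gr\Lambda/\gr^{\geq N}\Lambda .
\end{align}
The eigenvector $t$ corresponds to $\Pi^n$.

\step{The group $G$ is elementary abelian.}
The function $d$ is now strictly increasing.
Let $0\le l<r$.
For $j<d(p^l)$ the space $V_j$ has dimension at most $p^l$, so it lies in $\Fun(\Z/p^l)$.
The latter is closed under products and translations, and does not contain $V_{d(p^l)}$.
So the right hand side of \eqref{split} needs, besides $\Pi$, a further generator in each of the $r$ degrees $d(p^l)$.

The left hand side is generated by $\pi$ and a set of generators of $G$.
Hence $G$, which has order $p^r$, cannot be generated by fewer than $r$ elements.
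This proves the claim.
The Hasse--Arf theorem now says that $\frac1n\sum_{a=1}^M|G_a|$ is an integer.
As $r\geq2$, it follows that $p$ divides $c$.

\step{There is a nearly central $p$-th root of $t$.}
In $\gr\Lambda$ we have
\begin{align*}
[\Pi^{n/p},\Pi^j\phi]=-\Pi^{j+n/p}\,\Delta^{n/p}\phi .
\end{align*}
Every index $[G:G_a]$ other than $n$ divides $n/p$, so $d(i+n/p)=d(i)+w$ for $i<n-n/p$.
Counting dimensions with Lemma \ref{hilbert}, we get $\Delta^{n/p}V_j\subset V_{j-w}$, where $V_j=0$ for $j<0$.
In other words, $[\Pi^{n/p},\gr\Lambda]\subset\Pi^c\gr\Lambda$.

Let $x\in\Lambda$ correspond to $\Pi$ under \eqref{split}, and put $\varpi=x^{n/p}$.
Then $\varpi^p\equiv t$ and $[\varpi,\Lambda]\subset x^c\Lambda$, both modulo $\pi^{pc}\Lambda$.

Write $x=\pi y+\ell$, with $y\in\Lambda$ and $\ell$ in the augmentation ideal of $k[G]$.
As $G$ is elementary abelian, $\ell^p=0$ and $[\Lambda,\pi^j\Lambda]\subset\pi^{j+1}\Lambda$ for all $j\geq0$.
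Jacobson's formula gives $x^p\in\pi^p\Lambda$.
Since $p$ divides $c$, we conclude that
\begin{align}\label{central}
\varpi^p\equiv t\pmod{\pi^{pc}\Lambda},\qquad[\varpi,\Lambda]\subset\pi^c\Lambda .
\end{align}

When $m=1$ we need slightly more.
In this case $p$ is odd and the commutator ideal of $\Lambda$ is $\pi^2\Lambda$.
The automorphism $\alpha$ preserves this ideal and $t\Lambda=\pi^n\Lambda$.
As $n$ is odd, it preserves $\pi\Lambda$.
Now $x$ is, modulo $F^N\Lambda$, a component of $\pi$ in the eigenspace decomposition, so $x\in\pi\Lambda$.
Comparing symbols, $\pi=xy'$ for a unit $y'$ of $\Lambda$.
Thus $[\varpi,\pi]=x[\varpi,y']\in\pi^{c+1}\Lambda$.
In all cases, then,
\begin{align}\label{cprime}
[\varpi,\pi]\in\pi^{c'+1}\Lambda,\qquad\text{where } c'=c \text{ if } m=1,\text{ and } c'=c-1\text{ if } m>1.
\end{align}

\step{The different forbids this.}
Write $\varpi=\sum a_gg$.
Put $\beta=\varpi(1)\in B$ and
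\begin{align*}
T=\varpi-\beta=\sum_{g\neq1}a_g(g-1).
\end{align*}
By \eqref{central}, for all $g\in G$,
\begin{align}\label{invariant}
g\beta-\beta=[g,\varpi](1)\in\pi^cB.
\end{align}
We have $[\varpi,\pi]=\sum a_g(g\pi-\pi)g$, and $v(g\pi-\pi)\leq M+1$ for $g\neq1$.
So \eqref{cprime} gives $T\in\pi^{c'-M}\Lambda$; note that $c'\geq M$.

By \eqref{central}, \eqref{cprime} and \eqref{invariant}, the commutators with $\varpi$ and with $\beta$ send $\pi^j\Lambda$ into $\pi^{j+c'}\Lambda$ for all $j\geq0$.
The same is then true of the commutator with $T$.
Jacobson's formula gives
\begin{align*}
\varpi^p\equiv\beta^p+T^p\pmod{\pi^{pc'-M}\Lambda}.
\end{align*}
We evaluate this at $1$, which is killed by $T$.
The result is that $\rho=t-\beta^p$ has valuation at least $pc'-M$.

On the other hand, $d\rho/d\pi=dt/d\pi$ generates the different of $L/K$, which has valuation
\begin{align*}
\sum_{a\geq0}(|G_a|-1)=n-1+pw-M=pc-M-1 .
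\end{align*}
So $h=pc-M$ is the smallest exponent prime to $p$ occurring in the power series $\rho$.
Write $\rho=\rho_0+\rho_1$, where $\rho_0$ collects the terms of exponent smaller than $h$.
If $m=1$ then $\rho_0=0$.
If $m>1$ then $\rho_0$ is a scalar multiple of $\pi^j$, where $j$ is the multiple of $p$ with $h-p<j<h$.

Choose $g\in G\setminus G_{m+1}$.
As $h$ is prime to $p$, we have $v(g\rho_1-\rho_1)=h+m$.
If $m>1$, then
\begin{align*}
v(g\rho_0-\rho_0)\geq j+pm\geq h+m+(p-1)(m-1)>h+m.
\end{align*}
In either case $v(g\rho-\rho)=h+m$.
But $g\rho-\rho=-(g\beta-\beta)^p$, which by \eqref{invariant} has valuation at least $pc=h+M$.
This contradicts $m<M$.

We have shown that $\lambda$ is a root of unity of order less than $N$.
As $N$ depends only on the extension, and $\mu$ is a power of $\lambda$, Proposition \ref{rigid} follows. \hfill$\square$

\begin{thm}\label{twojumps}
Let $X$ be a stacky curve with coarse curve $C$.
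Suppose that some stabiliser has at least two wild jumps and, if $p=2$, that the first of them is not $1$.
Then there are infinitely many stacky curves with coarse curve $C$ and the same ramification numbers as $X$, whose categories are pairwise inequivalent over $C$.
\end{thm}
\begin{proof}
Let $L/K$ be the extension at the point in question.
By Remark \ref{prescribe}, there is a stacky curve $X_\mu$ which agrees with $X$ away from this point and whose extension there is the transform of $L/K$ by $t\mapsto\mu t$.
Suppose that $\qc(X_\mu)\simeq\qc(X_{\mu'})$ over $C$.
By Proposition \ref{localglobal}, $\Lambda$ has an automorphism which multiplies $t$ by $\mu/\mu'$.
By Proposition \ref{rigid}, this ratio lies in a fixed finite subgroup of $k^\times$.
\end{proof}

\section{Higher Dimensions}
Let $R$ be a ring of formal power series over $k$ in finitely many variables, with maximal ideal $\m$.
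Fix a non-zero $s\in\m$ with $s^{p-1}\in\m^2$; the second condition is automatic for odd $p$.
For $f\in\m\setminus\m^2$, put
\begin{align*}
S_f=R[y]/(y^p-s^{p-1}y-f),\qquad X_f=[\Spec S_f/(\Z/p)],
\end{align*}
where the generator $\sigma$ acts by $y\mapsto y+s$.
The ring $S_f$ is regular and local, so $X_f$ is the germ of an orbifold with coarse space $\Spec R$.

\begin{thm}\label{germs}
Let $f,f'\in\m\setminus\m^2$.
Then $\qc(X_f)\simeq\qc(X_{f'})$ as $R$-linear categories if and only if there are $a_0,\dots,a_{p-1}\in R$ with
\begin{align}\label{congruence}
f'\equiv\sum_{i<p}a_i^pf^i\pmod{s^{p-1}}.
\end{align}
\end{thm}
\begin{proof}
The category $\qc(X_f)$ is that of modules over $\Lambda_f=S_f\rtimes\Z/p$.
This ring is local, so the question is whether $\Lambda_f\simeq\Lambda_{f'}$ over $R$.
By \eqref{taylor} we have $\Lambda_f=\D(y/R,s)$, and $\Lambda_f/s\Lambda_f$ is commutative.

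The element $x=y\sigma^{-1}$ satisfies
\begin{align*}
x^i=y(y-s)\cdots(y-(i-1)s)\,\sigma^{-i}.
\end{align*}
Hence $x^p=f$, and the elements $x^i(1)$ with $i<p$ form a basis of $S_f$.
Lemma \ref{change} gives
\begin{align}\label{inseparable}
\Lambda_f=\D(x/R,s)\subset\End_R(S),\qquad\text{where } S=R[x]/(x^p-f).
\end{align}

Assume that $\Lambda_f\simeq\Lambda_{f'}$.
Then $\Lambda_f$ contains an element $z$ with $z^p=f'$.
Put $\beta=z(1)\in S$ and $T=z-\beta$.
As $s$ is central and $\Lambda_f/s\Lambda_f$ is commutative, Jacobson's formula gives $z^p\equiv\beta^p+T^p$ modulo $s^{p-1}\Lambda_f$.
Evaluating at $1$, we find $f'\equiv\beta^p$ modulo $s^{p-1}$.
Writing $\beta=\sum a_ix^i$, this is \eqref{congruence}.

Conversely, assume \eqref{congruence} and put $\beta=\sum a_ix^i$.
Reducing \eqref{congruence} modulo $\m^2$ shows that $a_0\in\m$ and that $a_1$ is a unit.
Hence $S=R[\beta]$, and Lemma \ref{change} gives $\Lambda_f=\D(\beta/R,s)$.
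Now apply \eqref{companion} to the generator $\beta$ and the polynomial $X^p-f'$.
As $\beta^p-f'\in s^{p-1}R$, we obtain an element $x'\in\Lambda_f$ with $x'^p=f'$ to which Lemma \ref{change} applies.
Thus $\Lambda_f=\D(x'/R,s)$, which by \eqref{inseparable} is isomorphic to $\Lambda_{f'}$.
\end{proof}

Geometrically, the category remembers the inseparable cover $x^p=f$, restricted to the thickened branch divisor $s^{p-1}=0$, and nothing else.
By contrast, $X_f$ and $X_{f'}$ are isomorphic over $R$ only when $f'=cf+g^p-s^{p-1}g$ for some $c\in\F_p^\times$ and $g\in R$.

\section{Remarks}
\begin{rmk}
In \eqref{inseparable}, the algebra is generated over $S$ by the derivation $s\,\partial_x$, whose $p$-th power vanishes.
This derivation defines an action of the group scheme $\alpha_p$, and $\qc(X_f)\simeq\qc([\Spec S/\alpha_p])$.
So even among smooth stacks which are generically schemes, the category of sheaves does not detect the Deligne--Mumford property.
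\end{rmk}

\begin{rmk}
Three questions are left open.
For stabilisers with several wild jumps we have shown that the local order has continuous invariants, but we have not found a complete set of them.
We do not know whether Proposition \ref{rigid} holds when $p=2$ and the first jump is $1$.
Finally, Theorem \ref{germs} is local.
In dimension at least two, local equivalences must be glued along the branch divisor, a difficulty which does not arise in Proposition \ref{localglobal}.
\end{rmk}

\end{document}
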